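\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{Independence of the Invariants of Velocity Differences in Incompressible Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In isotropic turbulence the $n$th moment of the velocity difference across a scale $R$ is described by $\lfloor n/2\rfloor+1$ scalar invariants. We prove that for $n\ge4$ these invariants can be changed independently by arbitrary small smooth functions of $R$, even within ensembles of exact steady solutions of the Euler equations. Hence neither incompressibility nor the equations of motion give a closed linear law, in a bounded range of scales, beyond the third order. We construct ensembles in which invariants of the same order are exact power laws with different exponents. At the fourth order, for leading exponents below 2, two distinct exponents can occur but three cannot.
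\end{abstract}
\pacs{47.27.Gs, 47.27.Jv, 47.10.-g}
\maketitle

Intermittency in turbulence is usually measured through the velocity difference across a separation $\bm R$ and its longitudinal and transverse parts,
\begin{equation}
\delta\bm u=\bm u(\bm r+\bm R)-\bm u(\bm r),\qquad
\delta u_l=\delta\bm u\cdot\hat{\bm R},\qquad
\delta\bm u_t=\delta\bm u-\delta u_l\hat{\bm R}.
\end{equation}
The moments $S_n=\langle\delta u_l^n\rangle$ and $T_n=\langle|\delta\bm u_t|^n\rangle$ scale anomalously \cite{Frisch}, and the relation between their exponents is still under study \cite{ISY,Buaria,GB}. L'vov, Podivilov and Procaccia \cite{LPP} proposed to measure instead the invariants
\begin{equation}
d^n_\ell(R)=\langle Q^n_\ell(\delta\bm u;\hat{\bm R})\rangle,\qquad
Q^n_\ell(\bm v;\bm e)=|\bm v|^nP_\ell\Big(\frac{\bm v\cdot\bm e}{|\bm v|}\Big),
\label{inv}
\end{equation}
where $P_\ell$ is a Legendre polynomial and $\ell=n,n-2,\dots\ge0$. There are $B+1$ of them, with $B=\lfloor n/2\rfloor$. These authors noticed that taking a divergence, which links the invariants for $n=2,3$, gives nothing for $n\ge4$. They inferred that the higher invariants are unconstrained and may each have their own exponent. The failure of one calculation does not exclude other relations, however, and no field with different exponents was exhibited.

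Later work extended the decomposition to anisotropic flows \cite{ALP,BP}, where all the functions (\ref{inv}) belong to one and the same sector. Exact equations were derived at every order \cite{Hill,Yakhot}. Beyond Kolmogorov's equation they contain pressure terms, and they close only under an approximation \cite{Yakhot,GHP}. The fourth order moments were related exactly to the statistics of the pressure \cite{HW,HB,NC}. The closest proof that a list of relations is complete is that of Carbone and Wilczek \cite{CW}, which concerns kinematic constraints on the velocity gradient at one point. Constructions with prescribed exponents \cite{CS,Ham} work one scale at a time and do not resolve the different invariants.

The purpose of this Letter is to prove that the invariants with $n\ge4$ are independent as functions of $R$. We prove more than was suggested in \cite{LPP}: they remain independent when the equations of motion and stationarity are imposed together with incompressibility. We also show that they can have different exponents, and that the choice of exponents is not entirely free.

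By an ensemble we mean a probability distribution of divergence-free fields in three dimensions that has finite moments and is invariant under translations, rotations and reflections. At the second and third orders every ensemble obeys the classical relations \cite{KH,K41}, which in the variables (\ref{inv}) read
\begin{equation}
d^2_0=3S_2+RS_2',\quad d^2_2=-\tfrac12RS_2',\quad
d^3_1=\tfrac13(4S_3+RS_3'),\quad d^3_3=\tfrac12(S_3-RS_3').
\label{low}
\end{equation}
Each of these orders thus contains one unknown function, and Kolmogorov's four-fifths law fixes the one at $n=3$.

To state what happens at higher orders, call an ensemble an \emph{Euler ensemble} if every realization is a smooth time-independent solution of the unforced Euler equations. Fix $N\ge4$ and any anomalous exponents $\zeta_0=0,\zeta_1,\dots,\zeta_N$, meaning that the differences $\Delta_n=\zeta_n-\zeta_{n-1}$ satisfy $1>\Delta_1>\dots>\Delta_N>0$. We prove three statements.

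(A) \emph{There is an Euler ensemble whose invariants are $\bar d^n_\ell=A^n_\ell R^{\zeta_n}+o(R^{\zeta_n})$ as $R\to0$, for $2\le n\le N$, with $A^n_0>0$ for even $n$, and which has the following property. For every small $\eta>0$ there are $K$, $R_0>0$ and $\varepsilon>0$ such that, for any $C^K$ functions $\phi^n_\ell$ on $(0,R_0]$ with}
\begin{equation}
|(R\partial_R)^r\phi^n_\ell|\le\varepsilon R^{\zeta_n+\eta},\qquad 0\le r\le K,\quad 4\le n\le N,
\label{ball}
\end{equation}
\emph{another Euler ensemble has exactly $d^n_\ell=\bar d^n_\ell+\phi^n_\ell$ on $(0,R_0]$, with the second and third orders unchanged.}

(B) \emph{Let each $\psi^n_\ell$ be any finite linear combination of powers of $R$ with exponents larger than $\zeta_n$. There is an Euler ensemble in which, exactly for all small $R$,}
\begin{equation}
d^n_\ell(R)=A^n_\ell R^{\zeta_n}+\psi^n_\ell(R),\qquad 4\le n\le N.
\label{pure}
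\end{equation}
\emph{Here $A^n_\ell=0$ for odd $n$. For even $n$ one may also require $A^n_\ell=0$ whenever $\zeta_n+2<\ell<\zeta_n+4$.}

(C) \emph{If in any ensemble $R^{-z}d^4_\ell\to A_\ell$ as $R\to0$, with $z>0$, then}
\begin{equation}
8(z+3)(z+5)A_4\ge(2-z)\,[\,7zA_0+20(z+3)A_2\,].
\label{ineq}
\end{equation}
\emph{In particular, if $z<2$ and $A_0>0$, then $A_2$ and $A_4$ cannot both vanish.}

Statement (A) shows that no rule, linear or not, determines one of these invariants on $(0,R_0]$ from the others on that interval. It also excludes higher order analogs of the four-fifths law. Consider
\begin{equation}
\mathcal L=\sum_{n=2}^N\sum_\ell\int g^n_\ell(R)\,d^n_\ell(R)\,dR ,
\label{law}
\end{equation}
where the $g^n_\ell$ are distributions with compact support in $(0,\infty)$. This includes all linear differential expressions and all linear relations between different scales. Suppose that an identity following from the Navier--Stokes equations writes $\mathcal L$ as a sum of time derivatives, viscous terms and forcing terms, involving any number of points. Then $\mathcal L$ vanishes for smooth steady Euler flows, and hence for the mixtures of such flows used below. A change of the unit of length puts the supports inside $(0,R_0)$, and (A) gives $g^n_\ell=0$ for all $n\ge4$. Thus no linear elimination of the pressure from the equations of \cite{Hill,Yakhot} can produce a new law of this kind.

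The proof of (A) starts from the planar flows
\begin{equation}
\bm U(\bm r)=\sum_j a_j\bm t_j\cos(\bm k_j\cdot\bm r+\varphi_j),\quad
\bm k_j=(\cos\theta_j,\sin\theta_j,0),\quad \bm t_j=\bm e_3\times\bm k_j ,
\label{flows}
\end{equation}
with finitely many terms. Their vorticity is proportional to their stream function, so they are steady Euler flows. They also form a linear space. Choosing a field uniformly from the closure of the translates of $\bm U$, and rotating and reflecting it at random, gives an Euler ensemble. Denote its invariants by $f^n_\ell[\bm U](R)$. They are bounded, and each is $R^n$ times a function smooth on $[0,\infty)$.

The map $\bm U\mapsto f^n_\ell[\bm U]$ is a homogeneous polynomial of degree $n$. We evaluate its symmetric $n$-linear form on waves $\bm t_je^{i\bm k_j\cdot\bm r}$ whose wavevectors form a closed polygon, $\bm k_1+\dots+\bm k_n=0$. Write $Q_\ell(\bm t;\bm e)$ for the $n$-linear form of $Q^n_\ell$ on $\bm t_1,\dots,\bm t_n$. It is a spherical harmonic of degree $\ell$ in $\bm e$. After multiplication by $i^{-n}$ the result is
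\begin{equation}
F_\ell(R)=i^{-n}\!\oint\frac{d\bm e}{4\pi}\,Q_\ell(\bm t;\bm e)\prod_{j=1}^n\big(e^{iR\bm k_j\cdot\bm e}-1\big)
=i^{\ell-n}\sum_I(-1)^{n-|I|}j_\ell(Rk_I)\,Q_\ell(\bm t;\hat{\bm k}_I).
\label{F}
\end{equation}
Here $I$ runs over the subsets of $\{1,\dots,n\}$, $\bm k_I=\sum_{j\in I}\bm k_j$, and $j_\ell$ is the spherical Bessel function. The function $F_\ell$ is real. By polarization it is therefore a finite real combination of functions $f^n_\ell[\bm U]$, with coefficients independent of $\ell$ and $R$.

Its Mellin transform converges for $0<\mathrm{Re}\,z<n$ and equals
\begin{gather}
M_\ell(z)=\int_0^\infty F_\ell(R)R^{-z-1}dR=i^{\ell-n}\gamma_\ell(z)E_\ell(z),\label{M}\\
\gamma_\ell(z)=\frac{\sqrt\pi\,\Gamma\big(\frac{\ell-z}2\big)}{2^{z+2}\,\Gamma\big(\frac{\ell+z+3}2\big)},\qquad
E_\ell(z)=\sum_{I:\,k_I\ne0}(-1)^{n-|I|}k_I^{\,z}\,Q_\ell(\bm t;\hat{\bm k}_I).\nonumber
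\end{gather}
To see this, integrate term by term for $0<\mathrm{Re}\,z<1$ and continue analytically. For $\ell=0$ first replace $j_0$ by $j_0-1$, which does not change the alternating sum.

The central step is to find, for each $n\ge4$, polygons $p=0,\dots,B$ such that
\begin{equation}
D(z)=\det\big[E^p_\ell(z)\big]\not\equiv0 .
\label{det}
\end{equation}
Call a polygon \emph{aligned} if the largest $k_I$ is attained only by one subset and its complement, and if this $\bm k_I$ is parallel to $\bm e_1$. The two subsets contribute equally to $E_\ell$, because $\ell$ and $n$ have the same parity, and they dominate as $z\to+\infty$. It is therefore enough to find $B+1$ aligned polygons for which the vectors $(Q_\ell(\bm t;\bm e_1))_\ell$ are linearly independent.

These vectors have a simple description. On the plane $v_3=0$ the polynomials $Q^n_\ell(\bm v;\bm e_1)$ form a basis of the span of the monomials $v_1^{n-2r}v_2^{2r}$. The $n$-linear form of such a monomial is, up to a binomial factor, the coefficient of $\xi_1^{n-2r}\xi_2^{2r}$ in $\prod_j\bm t_j\cdot\bm\xi$. Put $\bm\xi=(\sin\alpha,\cos\alpha,0)$ and $y=\sin^2\alpha$. The vector $(Q_\ell(\bm t;\bm e_1))_\ell$ is then a fixed invertible linear image of
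\begin{equation}
W(\alpha)=\text{the part of }\prod_j\cos(\alpha+\theta_j)\text{ with parity }(-1)^n\text{ in }\alpha .
\end{equation}

Consider first the fourth order. A pair of unit vectors at angles $\pm\theta$ has sum $q\bm e_1$, with $q=2\cos\theta$, and contributes the factor
\begin{equation}
\cos(\alpha+\theta)\cos(\alpha-\theta)=\tfrac14(q^2-4y).
\label{pair}
\end{equation}
Two pairs with sums $\pm q\bm e_1$ make a rhombus. The nonzero values of $k_I$ are $1$, $q$ and $\sqrt{4-q^2}$, so the rhombus is aligned for $\sqrt2<q<2$. It has $W\propto(q^2-4y)^2$, and three values of $q$ give three independent polynomials in $y$. This proves (\ref{det}) for $n=4$. The construction needs two blocks with opposite sums, each of at least two vectors, and this is why it starts at the fourth order.

For odd orders we also need a block of three unit vectors with sum $q\bm e_1$. Let $\Theta=\theta_1+\theta_2+\theta_3$. From $\sum e^{\pm i\theta_j}=q$ we get $\sum e^{-2i\theta_j}=q^2-2qe^{-i\Theta}$, and hence
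\begin{equation}
4\prod_{j=1}^3\cos(\alpha+\theta_j)=\cos(3\alpha+\Theta)+q^2\cos(\alpha+\Theta)-2q\cos\alpha .
\end{equation}
The odd part of the right side is $-\sin\Theta\,\sin\alpha\,(q^2+3-4y)$. For $1<q<3$ there are such triples with $\sin\Theta\ne0$ arbitrarily close to the symmetric triple $(0,\theta,-\theta)$. Indeed, take $\theta_1$ small and place the other two vectors symmetrically about $q\bm e_1-\bm k_1$. This gives $\Theta=\theta_1(q-3)/(q-1)+O(\theta_1^2)$. Reversing the three vectors covers negative $q$.

Now divide a polygon of any order into $B$ blocks, all of them pairs except for one triple when $n$ is odd. Let the block sums be $\tau q_i\bm e_1$, with $\sum q_i=0$ and all $q_i\ne0$. Up to a nonzero constant,
\begin{equation}
W=(\sin\alpha)^{n-2B}\prod_{i=1}^B(\tau^2q_i^2+c_i-4y),
\label{W}
\end{equation}
where $c_i=0$ for a pair and $c_i=3$ for the triple. The coefficient of $\tau^{2r}$ in the product is a polynomial in $y$ of degree exactly $B-r$. These $B+1$ coefficients are independent. By the Vandermonde determinant, any $B+1$ distinct positive values of $\tau$ therefore give independent functions $W$.

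It remains to find one aligned polygon at $\tau=1$. Take $n_+$ copies of $\bm e_1$, $n_-$ copies of $-\bm e_1$, and $n_0$ copies of each of $(-\cos\beta,\pm\sin\beta,0)$, where $2n_0\cos\beta=n_+-n_-$ and
\begin{equation}
(n_+,n_-,n_0)=
\begin{cases}
(2r,\,0,\,r), & n=4r,\\
(2r,\,1,\,r), & n=4r+1,\\
(2r,\,0,\,r+1), & n=4r+2,\ r\ge2,\\
(2r+1,\,0,\,r+1), & n=4r+3 .
\end{cases}
\end{equation}
For $n=4r+1$ the triple consists of $-\bm e_1$ and one tilted pair. For $n=4r+3$ it consists of three copies of $\bm e_1$.

Since the polygon is closed, $2\bm k_I=\sum_j\pm\bm k_j$, with plus signs on $I$. By strict convexity the length is largest only when collinear terms point the same way. The candidates for the largest $k_I$ are then $n_+$, $n_-$ and $(n_+n_-+n_0^2)^{1/2}$. In all four cases $n_+(n_+-n_-)>n_0^2$, so the polygon is aligned. For the remaining order $n=6$ take three pairs with $q_i=2,-\frac43,-\frac23$. The candidates for $k_I^2$ are $4$, $33/9$, $21/9$ and $(22+4\sqrt{10})/9<4$, so this polygon is aligned too.

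The inequalities are strict. They persist when $\tau$ is slightly below 1 and the triple is slightly deformed to make $\sin\Theta\neq0$. The dominant subset is a union of blocks, so its sum stays parallel to $\bm e_1$. This proves (\ref{det}) for all $n\ge4$.

We use (\ref{det}) to write arbitrary functions as superpositions of dilated flows. Let $F$ and $M$ denote the square matrices $F^p_\ell$ and $M^p_\ell$. As in the Malgrange--Ehrenpreis method \cite{Hor}, we invert $M$ on a line that avoids its singular points.

The function $D$ is a finite sum of exponentials $e^{\omega z}$ with real $\omega$. Its translates $D(z+it)$ belong to the compact family obtained by multiplying the coefficients by arbitrary phases, and no member of this family vanishes identically. By Hurwitz's theorem and compactness, every member has at most some fixed number $m$ of zeros in $|z|\le n+2$. Near any given member and point, the members factor into a monic polynomial of degree at most $m$ and a function bounded away from zero. Compactness then gives
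\begin{equation}
|D(z)|\ge c\,\min\{1,\mathrm{dist}(z,Z)\}^m,\qquad 0\le\mathrm{Re}\,z\le n,
\end{equation}
where $Z$ is the set of zeros of $D$ with real part in $[-1,n+1]$.

The bound on the number of zeros implies $\sum_{z\in Z}(1+|\mathrm{Im}\,z|)^{-2}<\infty$. By the Borel--Cantelli lemma, almost every $\sigma$ satisfies $|\sigma-\mathrm{Re}\,z|\ge c_\sigma(1+|\mathrm{Im}\,z|)^{-2}$ for all $z\in Z$. Put $s=\zeta_n+\eta<n$ and choose such a $\sigma$, not an integer, in $(\zeta_n,s)$. On the line $\mathrm{Re}\,z=\sigma$ the entries of $E$ are bounded, and $1/D$ grows at most polynomially. By Stirling's formula so does $1/\gamma_\ell$. Hence for some integer $K$
\begin{equation}
|M(\sigma+it)^{-1}|\le C(1+|t|)^{K-2}.
\end{equation}

For a vector function $\phi=(\phi_\ell)$ on $(0,1]$ define $\|\phi\|=\max_{r\le K}\sup R^{-s}|(R\partial_R)^r\phi|$. Extend $\phi$, by a fixed bounded linear rule, to a $C^K$ function vanishing for $R\ge2$. Integration by parts bounds its Mellin transform by $|\tilde\phi(\sigma+it)|\le C\|\phi\|(1+|t|)^{-K}$. Therefore
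\begin{equation}
w(\lambda)=\frac1{2\pi i}\int_{\mathrm{Re}\,z=\sigma}\lambda^zM(z)^{-1}\tilde\phi(z)\,dz
\end{equation}
converges, is real, and obeys $|w(\lambda)|\le C\|\phi\|\lambda^\sigma$. Fubini's theorem and Mellin inversion give $\int_0^\infty F(R/\lambda)w(\lambda)\,d\lambda/\lambda=\phi(R)$.

Let $\mathcal T\phi$ be the part of this integral that comes from $\lambda>\Lambda\ge1$. For $R\le1\le\lambda$ we have $|(R\partial_R)^rF(R/\lambda)|\le C(R/\lambda)^n$, so $\|\mathcal T\phi\|\le C\Lambda^{\sigma-n}\|\phi\|$. For large $\Lambda$ the operator $1-\mathcal T$ is thus invertible. Starting from $(1-\mathcal T)^{-1}\phi$ in place of $\phi$, we represent $\phi$ using only $\lambda\le\Lambda$. Finally we divide all lengths by $\Lambda$ and set $R_0=1/\Lambda$. For every $\phi^n$ satisfying (\ref{ball}) this gives
\begin{equation}
\phi^n_\ell(R)=\sum_{\bm U\in\mathcal U_n}\int_0^1w_{\bm U}(\lambda)\,f^n_\ell[\bm U](R/\lambda)\frac{d\lambda}\lambda
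\quad(R\le R_0),\qquad |w_{\bm U}(\lambda)|\le C\varepsilon\lambda^{\zeta_n}.
\label{rep}
\end{equation}
Here $\mathcal U_n$ is the finite set of flows (\ref{flows}) that arises from polarization. It does not depend on $\eta$ or $\phi$. The same $K$ and $R_0$ can serve for all $n\le N$.

The weights in (\ref{rep}) have both signs, and we must turn them into probabilities. We do this with a superposition of multifractal type \cite{Frisch}. Let $\mathcal U_2$ and $\mathcal U_3$ each consist of one plane wave. For $2\le n\le N$ choose $h_n\in(\Delta_{n+1},\Delta_n)$, with $\Delta_{N+1}=0$, and put $\kappa_n=\zeta_n-nh_n>0$. Concavity gives
\begin{equation}
\kappa_n+mh_n>\zeta_m\qquad(m\ne n,\ m\le N).
\label{gap}
\end{equation}
Let $a$ range over a finite set of at least $N+1$ real numbers, symmetric about zero. The reference ensemble selects $n$, $\bm U\in\mathcal U_n$, $a$ and $\lambda\in(0,1)$ with probability $c_{n,\bm U}\lambda^{\kappa_n}d\lambda/\lambda$. The $c_{n,\bm U}$ are any positive constants that make the total probability one. The selected field is $a\lambda^{h_n}\bm U(\bm r/\lambda)$, with random position, orientation and handedness. This is an Euler ensemble.

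Its invariants of order $m$ are combinations of the functions
\begin{equation}
G(R)=R^{s'}\!\int_R^\infty x^{-s'-1}f^m_\ell[\bm U](x)\,dx,\qquad s'=\kappa_n+mh_n .
\end{equation}
For $s'<m$ we have $G=M^m_\ell[\bm U](s')R^{s'}+O(R^m)$, where $M^m_\ell[\bm U]$ is the Mellin transform of $f^m_\ell[\bm U]$. For $s'\ge m$ we have $G=O(R^m|\ln R|)$. The equation $RG'=s'G-f^m_\ell[\bm U]$ carries these estimates over to all derivatives $(R\partial_R)^r$. By (\ref{gap}), for small $\eta$,
\begin{equation}
\bar d^n_\ell=A^n_\ell R^{\zeta_n}+O(R^{\zeta_n+2\eta}),\qquad
A^n_\ell=\sum_aa^n\sum_{\bm U\in\mathcal U_n}c_{n,\bm U}\,M^n_\ell[\bm U](\zeta_n),
\label{base}
\end{equation}
with the same bound for these derivatives of the remainder. Thus $A^n_0>0$ for even $n$, and $A^n_\ell=0$ for odd $n$.

Next solve the Vandermonde systems $\sum_ab_{n,a}a^m=\delta_{mn}$, $0\le m\le N$. For $n\ge4$ make the replacement
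\begin{equation}
c_{n,\bm U}\ \longrightarrow\ c_{n,\bm U}+b_{n,a}\,\lambda^{-\zeta_n}w_{\bm U}(\lambda).
\label{pert}
\end{equation}
For small $\varepsilon$ the new weights are positive, by (\ref{rep}). The condition $m=0$ preserves the total probability. The other conditions ensure that, among the orders up to $N$, the term with index $n$ changes only the order $n$. By (\ref{rep}) it changes that order by exactly $\phi^n_\ell$. This proves (A).

To obtain (\ref{pure}), choose $\eta$ so small that also $\psi^n_\ell=O(R^{\zeta_n+2\eta})$. Take for $\phi^n_\ell$ the difference between (\ref{pure}) and $\bar d^n_\ell$, multiplied by a fixed smooth cutoff function of $R/R_1$. By (\ref{base}) it satisfies (\ref{ball}) with a constant $O(R_1^\eta)$, so (A) applies when $R_1$ is small.

To complete (B) we must cancel $A^n_\ell$ for even $n$, when $\ell=2m$ and $z=\zeta_n$ satisfy $2m-4<z<2m-2$. We may add further flows to $\mathcal U_n$ without affecting the argument above. It suffices to add two whose transforms $M^n_\ell(z)$ have opposite signs, since positive weights can then be chosen to make the sum in (\ref{base}) vanish. Different orders are adjusted separately, and the total probability is normalized at the end.

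The first flow is the plane wave $\bm e_2\cos r_1$. For it, $f^n_\ell$ is a positive multiple of the angular average of $\sin^n(R\hat R_1/2)P_\ell(\hat R_2)$. Up to a positive factor independent of $\ell$, the Funk--Hecke formula gives
\begin{equation}
M^n_\ell(z)\propto P_\ell(0)\int_0^1\mu^zP_\ell(\mu)\,d\mu
=P_\ell(0)\,\frac{z(z-2)\cdots(z-2m+2)}{(z+1)(z+3)\cdots(z+2m+1)} .
\label{shear}
\end{equation}
Exactly one factor in the numerator is negative, so the sign is $(-1)^{m+1}$.

In place of a second single flow we use the isotropic Gaussian field with $\nabla\times\bm u=\bm u$ \cite{EPR}, together with its mirror image. It is an Euler ensemble, and its invariants have the properties required of $f^n_\ell[\bm U]$. Its spectrum lies on the unit sphere. For a unit vector $\bm\xi$ with $\bm\xi\cdot\hat{\bm R}=\mu$, the variance of $\bm\xi\cdot\delta\bm u$ is therefore proportional to
\begin{equation}
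H+\tfrac32j_2(R)(1-\mu^2),\qquad H=1-3j_1(R)/R\ge0,\qquad H'=3j_2/R .
\end{equation}
By the Funk--Hecke formula, $f^n_\ell$ is a positive multiple of $\int_0^1\langle(\bm\xi\cdot\delta\bm u)^n\rangle P_\ell(\mu)\,d\mu$. Set $x=\mu^2$, use $m!\,P_{2m}(\sqrt x)=(-1)^m\sqrt x\,\partial_x^m[x^{m-1/2}(1-x)^m]$, and integrate by parts $m$ times. Again up to a positive factor,
\begin{equation}
(-1)^mf^n_\ell\propto\int_0^1 j_2^m\big[H+\tfrac32j_2(1-x)\big]^{n/2-m}x^{m-1/2}(1-x)^m\,dx .
\label{gauss}
\end{equation}
For even $m$ this is nonnegative, and its Mellin transform is positive.

For odd $m$, necessarily $m\ge3$, the bracket is nonnegative and lies above or below $H$ according to the sign of $j_2$. So (\ref{gauss}) is at least a positive multiple of $j_2^mH^{n/2-m}$. Taking the value $h$ of $H$ as the variable of integration, we find that the Mellin transform of this lower bound is
\begin{equation}
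3^{-m}\int_0^\infty dh\,h^{n/2-m}\sum_{R:\,H(R)=h}\mathrm{sgn}(H')\,R^{m-1-z}|H'|^{m-1}.
\end{equation}
Since $H''+4H'/R+H=1$, the quantity $H'^2+(H-1)^2$ is strictly decreasing. Hence $|H'|$ decreases from one crossing of a given level to the next. So does $R^{m-1-z}$, because $z>2m-4\ge m-1$. For almost every level attained, the inner sum is thus a finite alternating sum of decreasing terms. Its first term is positive because $H(0)=0$, so the sum is positive. The Gaussian field has the sign $(-1)^m$ in both cases, and (B) follows.

Statement (C) is a short consequence of the identity that underlies the pressure formula of Hill and Wilczak \cite{HW}. The bearing of that formula on fourth order scaling was discussed in \cite{HB,NC}. The identity is
\begin{equation}
\partial_\alpha\partial_\beta\partial_\gamma\partial_\delta
\langle\delta u^\alpha\delta u^\beta\delta u^\gamma\delta u^\delta\rangle
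=6\langle\rho(\bm r)\rho(\bm r+\bm R)\rangle,\qquad
\rho=\partial_\alpha\partial_\beta(u^\alpha u^\beta).
\end{equation}
It holds in the sense of distributions: terms with four velocities at one point are constant, and terms with three are removed by incompressibility. The right side is positive definite, so its integral against a Gaussian of any width $\lambda$ is nonnegative. With $\mu=\delta u_l/|\delta\bm u|$ this says
\begin{equation}
\int_0^\infty dx\,x^2e^{-x^2/2}\,\big\langle|\delta\bm u|^4(x^4\mu^4-6x^2\mu^2+3)\big\rangle_{R=\lambda x}\ge0 .
\end{equation}
Insert $\mu^2=\frac13+\frac23P_2$ and $\mu^4=\frac15+\frac47P_2+\frac8{35}P_4$, divide by $\lambda^z$, and let $\lambda\to0$. The limit is justified by $|d^4_\ell|\le d^4_0\le CR^z$. The factors $x^2$ and $x^4$ in the bracket become $z+3$ and $(z+3)(z+5)$, which gives (\ref{ineq}). The amplitudes (\ref{shear}) give equality, so the bound is sharp.

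Together, (B) and (C) determine how many exponents the fourth order can have. If $\zeta_3\le1$, as the four-fifths law demands, then $\zeta_4<4/3$. For every $\zeta'>\zeta_4$ there is then an Euler ensemble with
\begin{equation}
d^4_0=A_0R^{\zeta_4},\qquad d^4_2=A_2R^{\zeta_4},\qquad d^4_4=R^{\zeta'}
\label{two}
\end{equation}
at small $R$, where $A_2<0$ by (\ref{ineq}). No ensemble has three power laws with distinct exponents in this range. At odd $n\ge5$ the invariants can have arbitrary, unrelated exponents above $\zeta_n$. At higher even orders $\zeta_n<n/3<n-2$, so at least one invariant can be separated from the leading one, provided $\zeta_n$ is not an even integer.

The same construction shows that the Legendre combinations need not be the ones that scale purely. In terms of $X=\langle\delta u_l^2|\delta\bm u_t|^2\rangle$,
\begin{equation}
d^4_0=S_4+2X+T_4,\qquad d^4_2=S_4+\tfrac12X-\tfrac12T_4,\qquad d^4_4=S_4-3X+\tfrac38T_4 .
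\end{equation}
Give the plane wave a large weight in $\mathcal U_4$, so that all three $A^4_\ell$ are nonzero, and take $\psi^4=(2,\frac12,-3)R^{\zeta'}$. Then $S_4$ and $T_4$ are exact power laws, while each of the invariants (\ref{inv}) mixes two exponents.

Two extensions follow if only incompressibility is required. Equations (\ref{F}) and (\ref{M}) then apply to any closed polygon, with any $\bm t_j\perp\bm k_j$.

The first extension concerns the low orders. The argument from (\ref{det}) to (\ref{pert}) applies to $d^2_0$ alone, using a plane wave. It also applies to $d^3_1$ alone, using a planar triangle with unequal sides and $\bm t_j=\bm e_3\times\bm k_j$, for which
\begin{equation}
E_1(z)\propto k_1^{z-1}(k_2^2-k_3^2)+k_2^{z-1}(k_3^2-k_1^2)+k_3^{z-1}(k_1^2-k_2^2).
\end{equation}
By (\ref{low}), $S_2$ and $S_3$ can thus be changed by arbitrary small test functions, independently of the higher orders. Every identity $\mathcal L=0$ valid for all ensembles therefore follows from (\ref{low}).

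Moreover, $E_1$ vanishes at $z=1$ and $z=3$. These zeros are simple, since a sum of three real exponentials has at most two real zeros counted with multiplicity. The pole of $\gamma_1$ then makes $M_1(1)\ne0$. If $\zeta_3=1$, small weights $w\propto\lambda$ in (\ref{pert}) at $n=3$ produce $d^3_1=-\frac43\bar\epsilon R+O(R^3)$ with some $\bar\epsilon>0$, and the remainder is removed as in the proof of (B). So (\ref{pure}) and (\ref{two}) are compatible with the exact law $S_3=-\frac45\bar\epsilon R$.

The second extension is that (A), for homogeneous incompressible fields, holds for all amplitudes of order $n\ge4$ in the SO(3) sectors $j\le J$ of \cite{ALP}, for any $J$. Replace the $Q^n_\ell$ by a real basis of the symmetric tensor fields of parity $(-1)^n$ on the sphere that belong to these sectors. Choose it so that the Cartesian components of each element are harmonics of a single degree $\ell$.

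To verify (\ref{det}), fix any direction $\bm e$. Place blocks with sums along $\pm\bm e$ in narrow cones about $\pm\bm e$, and rescale them so that the polygon closes. Such a polygon is aligned with $\bm e$. A pair $\bm e\pm\vartheta\bm m$, with $\bm m$ a unit vector normal to $\bm e$, admits the polarizations $\bm m\mp\vartheta\bm e$ and $\bm e\times\bm m$. As $\bm m$ varies, their products span all symmetric tensors of rank two. The directions of a triple surrounding $\bm e$ can be varied independently, so the products of its polarizations span all symmetric tensors of rank three. Hence no nonzero tensor field annihilates all the dominant terms, and (\ref{det}) follows. Finally, multiply the added term in (\ref{pert}) by the bounded function $\sum_{j\le J}(2j+1)\chi_j$ of the random rotation, where $\chi_j$ is the character. This projects it onto the chosen sectors, and the rest of the proof is unchanged.

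In summary, the invariants of order four and higher obey no closed linear law in any bounded range of scales, and they can have different exponents. Rotational symmetry does not decide which of their combinations scale purely. The ensembles used here are nonergodic mixtures, designed to test what symmetry and the equations of motion imply, and they are not models of turbulence. They leave room for inequalities, for sum rules that extend over all scales, and for relations special to the turbulent state. We also have not determined every set of even order invariants that can be subleading. The simplest remaining case is whether $d^4_2$, rather than $d^4_4$, can have the larger exponent when $\zeta_4$ is near its measured value.

\end{document}
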